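\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\SS{{\mathcal S}^N}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\Tr{{\rm Tr}}
\def\Id{{\rm Id}}
\def\e{\varepsilon}

\begin{document}

\title{The Classical Bernstein Condition Suffices for Viscosity Solutions: Sharp Local Gradient Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Key-words}: degenerate elliptic and parabolic equations, gradient bounds, Bernstein's method, viscosity solutions, Riccati equation.\\
{\bf MSC}: 35D40, 35B45, 35B50, 35J70, 35K65.

\begin{abstract}
{\footnotesize Bernstein's method bounds a quantity $G(x,u,Du)$ for smooth solutions of $F(x,u,Du,D^2u)=0$, under a pointwise inequality linking $F$ and $G$. We prove that the same inequality gives the same bound, local or global, for every continuous viscosity solution, provided $F$ is nondecreasing in $u$ and $G_{pp}>0$. Neither proviso can be removed. As a consequence, the three structure conditions of Barles for local gradient bounds are replaced by a single weaker one, which gives an explicit estimate independent of the oscillation of $u$. The integral condition it involves is necessary, even for local Lipschitz continuity. We also treat parabolic equations.}
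\end{abstract}

Let $\Omega$ be a domain of $\R^N$, $I$ an open interval and $\SS$ the space of symmetric $N\times N$ matrices. We study continuous viscosity solutions $u:\Omega\to I$ of
\begin{equation}\label{E}
F(x,u,Du,D^2u)=0\quad\hbox{in }\Omega ,
\end{equation}
where $F=F(x,r,p,M)$ is continuous on $\Omega\times I\times\R^N\times\SS$ and nonincreasing in $M$.

To estimate $Du$ by the classical Bernstein method \cite[Chap.~15]{GT}, one chooses a function $w=G(x,u,Du)$, for instance $\zeta(x)^2|Du|^2/\psi(u)^2-L^2$ with $\zeta$ a cut-off function. One then differentiates the equation to exclude a positive maximum of $w$. This reduces the estimate to an algebraic inequality, but it uses three derivatives of $u$.

The weak Bernstein method of Barles \cite{B1} avoids differentiation by doubling the variables, and gives global Lipschitz bounds under nearly the classical conditions. Localization is harder. For viscous Hamilton--Jacobi equations with a power-like Hamiltonian it was carried out by Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} and by Armstrong and Tran \cite{AT}. Birindelli, Galise and Ishii \cite{BGI} recently adapted the latter proof to homogeneous, fully nonlinear diffusions. Other two-point arguments give global bounds, on compact manifolds or for periodic solutions \cite{AX,JL}.

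For a general $F$, the closest result that we know is Theorem~2.1 of Barles \cite{B2}. It assumes that $F$ is Lipschitz continuous in $M$ and proposes three structure conditions, each required to hold with an arbitrarily large constant in the unfavourable terms. Under two of them, the bound depends on the oscillation of $u$.

We show that the passage from smooth solutions to viscosity solutions entails no loss of this kind. Under the two provisos in the abstract, Theorem~\ref{main} states that the classical inequality implies $G(x,u,Du)\le0$, with the same $G$. Cut-off functions, changes of unknown and anisotropic norms can all be put into $G$. A radial choice of $G$ gives Theorem~\ref{struct}, which contains the three cases of \cite{B2} and removes the dependence on the oscillation.

The proof develops an idea which \cite{B2} credits to P.~Cardaliaguet: the two matrices produced by the doubling of variables are joined by a path $Y(\Id+sY)^{-1}$, that is, by a solution of $\dot Z+Z^2=0$. We replace the segment between the two points by a characteristic of the Hamilton--Jacobi equation $G=0$, and Cardaliaguet's path by a solution of the Riccati equation along this characteristic. The derivative of $F$ along the resulting path is exactly the classical Bernstein quantity.

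Several other ingredients have precedents. The transport of second-order jets by a Riccati equation is known in optimal control \cite{CFS}. Variations of geodesics are standard in two-point estimates on manifolds \cite{AX}. Localizing by sending the boundary to infinity has a probabilistic counterpart in \cite{TW}.

\section{Preliminaries}\label{prelim}

We write $d(x)={\rm dist}(x,\partial\Omega)$, and $X\cdot Y=\Tr(XY)$ for symmetric matrices. A \emph{gauge} is a function $G\in C^2(\Omega\times I\times\R^N)$ such that
$$G_{pp}>0,\qquad G(x,r,0)<0,\qquad G(x,r,p)\to+\infty\ \hbox{ as }|p|\to\infty .$$
The notation ``$G[u]\le c$ in $O$'' means that $u$ is locally Lipschitz continuous in the open set $O$ and that $G(x,u,Du)\le c$ a.e.\ in $O$.

\paragraph{The Bernstein quantity.}
For a jet $j=(x,r,p,M)$, define $Q(j)\in\SS$ by
$$Q(j)h\cdot h=D^2G(x,r,p)\,\hat h\cdot\hat h+G_r\,Mh\cdot h,\qquad \hat h=(h,\,p\cdot h,\,Mh),$$
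and set
$$V(j)=\bigl(G_p,\ p\cdot G_p,\ -G_x-G_rp,\ -Q(j)\bigr),$$
$$\Sigma_c=\{j:\ G=c,\ \ G_x+G_rp+MG_p=0\}.$$
The \emph{Bernstein quantity} is $\B(j)=\underline DF(j;V(j))$, where
$$\underline DF(j;V)=\liminf_{j'\to j,\ V'\to V,\ \tau\downarrow0}\frac{F(j'+\tau V')-F(j')}{\tau}.$$
The function $\underline DF$ is lower semicontinuous in $(j,V)$. If $F$ is locally Lipschitz continuous and $DF\cdot V\ge\eta$ a.e.\ near $j$, then $\underline DF(j;V)\ge\eta$ by Fubini's theorem. If $F$ is $C^1$, then
$$\B=(F_x+F_rp)\cdot G_p-F_p\cdot(G_x+G_rp)-F_M\cdot Q .$$

This is the expression met in the classical method. Indeed, if $u$ is $C^3$ and $w=G(x,u,Du)$, then $D^2w=D^3u\,G_p+Q$. At a critical point of $w$, therefore,
\begin{equation}\label{classical}
G_p\cdot D\bigl[F(x,u,Du,D^2u)\bigr]=\B+F_M\cdot D^2w .
\end{equation}
If $u$ solves \eqref{E} and $w$ has a local maximum equal to $c$, then the jet of $u$ belongs to $\Sigma_c\cap\{F=0\}$ and $\B\le0$ there. The classical method consists in checking that $\B>0$ on this set.

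\paragraph{Extremal paths.}
Let $\sigma(x,r,v)=\max\{p\cdot v:\ G(x,r,p)\le0\}$. It is convex and positively homogeneous in $v$, and comparable to $|v|$ locally in $(x,r)$. For $v\ne0$, the maximizer $p$ is determined by $G=0$ and $v=\mu G_p$ with $\mu>0$. Since $G_{pp}>0$, the pair $(p,\mu)$ is a $C^1$ function of $(x,r,v)$, and
\begin{equation}\label{sigma}
\sigma_v=p,\qquad\sigma_x=-\mu G_x,\qquad\sigma_r=-\mu G_r .
\end{equation}
In particular $\sigma$ is $C^2$ for $v\neq0$.

Fix $u\in C(\Omega;I)$ and an open set $\omega\Subset\Omega$. A \emph{path} is a Lipschitz map $(\gamma,\rho):[0,S]\to\overline\omega\times I$ such that
$$\dot\rho\ge\sigma(\gamma,\rho,\dot\gamma)\ \hbox{ a.e.},\qquad\rho(S)\le u(\gamma(S)).$$
Its \emph{defect} is $\rho(0)-u(\gamma(0))$. Thus
\begin{equation}\label{length}
\hbox{defect}+\int_0^S\sigma(\gamma,\rho,\dot\gamma)\,ds\le u(\gamma(S))-u(\gamma(0)).
\end{equation}
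Let $\theta=\theta(\omega)$ be the supremum of the defects; constant paths show that $\theta\ge0$. A path with defect $\theta$ is called \emph{extremal}. When $G=|p|^2-L^2$ and $\omega$ is convex, $\theta$ is the familiar maximum of $u(x)-u(y)-L|x-y|$.

\begin{lemma}\label{paths}
Extremal paths exist, and they satisfy
$$\dot\rho=\sigma(\gamma,\rho,\dot\gamma)\ \hbox{ a.e.},\qquad\rho(S)=u(\gamma(S)),\qquad0\le\rho-u\circ\gamma\le\theta .$$
If $\theta=0$, then $G[u]\le0$ in $\omega$.
\end{lemma}

\begin{proof}
On a path with nonnegative defect, $\rho$ is nondecreasing with values in $[\min_{\overline\omega}u,\max_{\overline\omega}u]$, and \eqref{length} bounds the length of $\gamma$. Parametrize such paths with constant speed on $[0,1]$. Existence follows from Ascoli's theorem and the lower semicontinuity of $\int\sigma$ on each subinterval.

Given an extremal path, solve $\dot{\tilde\rho}=\sigma(\gamma,\tilde\rho,\dot\gamma)$ backward from $\tilde\rho(S)=u(\gamma(S))$. By Gronwall's lemma $\rho\le\tilde\rho\le u(\gamma(S))$, and $\tilde\rho(0)>\rho(0)$ unless $\tilde\rho\equiv\rho$. Maximality gives the two equalities. The restriction to $[s,S]$ is a path, so $\rho(s)-u(\gamma(s))\le\theta$. If this difference were negative, the restriction to $[0,s]$ would be an extremal path violating the second equality.

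Suppose that $\theta=0$. Solving the same backward equation along the segment from $y$ to a nearby point $x$ gives
$$u(x)-u(y)\le\sigma(x,u(x),x-y)+O(|x-y|^2),$$
locally uniformly in $\omega$. Hence $u$ is locally Lipschitz continuous. At points of differentiability, $Du(x)\cdot v\le\sigma(x,u(x),v)$ for all $v$, which means that $G(x,u,Du)\le0$.
\end{proof}

\paragraph{A matrix lemma.}
Let $A,\Gamma:[0,S]\to{\mathcal S}^n$ be continuous, with $A>0$. Fix a continuous function $\beta\ge0$, $\beta\not\equiv0$, with compact support in $(0,S)$. For $k\in H^1(0,S;\R^n)$, set
\begin{equation}\label{index}
\I(k)=\int_0^S\bigl(A^{-1}\dot k\cdot\dot k-\Gamma k\cdot k\bigr)ds,\qquad\I_\delta(k)=\I(k)+\delta\int_0^S\beta|k|^2ds .
\end{equation}
The next lemma is a variant of Jacobi's theory. The term $\delta\beta$ removes conjugate points and leaves room for the error term of the theorem on sums. It is supported where the solution of the Riccati equation is a priori bounded. This is why we shall need no uniformity of $F$ with respect to $M$.

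\begin{lemma}\label{riccati}
Assume that $\I\ge0$ on $H^1_0$, and let $0<\delta\le1$. There exist $\e_\delta>0$ and a linear map $(k_0,k_1)\mapsto\bar k\in C^1([0,S];\R^n)$, with $\bar k(0)=k_0$ and $\bar k(S)=k_1$, having the following property. If $X',Y'\in{\mathcal S}^n$ satisfy
\begin{equation}\label{XY}
X'k_1\cdot k_1-Y'k_0\cdot k_0\le\I(\bar k)+\e_\delta(|k_0|^2+|k_1|^2)\quad\hbox{for all }k_0,k_1,
\end{equation}
then the solution of
$$\dot Z+ZAZ+\Gamma=\delta\beta\,\Id,\qquad Z(0)=Y',$$
exists on $[0,S]$ and $Z(S)\ge X'$. On ${\rm supp}\,\beta$, it is bounded independently of $\delta$, $X'$ and $Y'$.
\end{lemma}

\begin{proof}
Suppose that $k\in H_0^1$ and $\I_\delta(k)=0$. Then $k$ minimizes $\I$, so it solves a linear Euler system; it also vanishes on an interval. Hence $k=0$. Since $H^1_0$ embeds compactly in $L^2$, the form $\I_\delta$ is coercive on $H_0^1$.

Let $\bar k$ be the minimizer of $\I_\delta$ with boundary values $k_0,k_1$. It depends linearly on them and solves
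\begin{equation}\label{jacobi}
\dot k=A\pi,\qquad\dot\pi=(\delta\beta\,\Id-\Gamma)k .
\end{equation}
A nonzero solution cannot vanish on an interval, so $\delta\int\beta|\bar k|^2\ge2\e_\delta(|k_0|^2+|k_1|^2)$ for some $\e_\delta>0$. If $k$ has the same boundary values as $\bar k$, then $\I_\delta(k)=\I_\delta(\bar k)+\I_\delta(k-\bar k)$. Therefore \eqref{XY} implies
\begin{equation}\label{strict}
X'k(S)\cdot k(S)-Y'k(0)\cdot k(0)<\I_\delta(k)\quad\hbox{for all }k\in H^1\setminus\{0\}.
\end{equation}

Let $(J,\Pi)$ be the matrix solution of \eqref{jacobi} with $J(0)=\Id$ and $\Pi(0)=Y'$. Along a solution of \eqref{jacobi}, the integrand of $\I_\delta$ equals $\frac d{ds}(\pi\cdot k)$. If $J(s_0)v=0$ with $v\ne0$, the function $k=Jv$, extended by $0$ after $s_0$, gives equality in \eqref{strict}. So $J$ is invertible on $[0,S]$, and $Z=\Pi J^{-1}$ solves the Riccati equation; it is symmetric by uniqueness. Taking $k=Jv$ in \eqref{strict} gives $Z(S)\ge X'$.

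Finally, completing the square shows that, for any $k$, the derivative $\frac d{ds}(Zk\cdot k)$ is at most the integrand of $\I_\delta$. Let $s\in{\rm supp}\,\beta$. Integrating on $[0,s]$, with $k$ affine and $k(0)=0$, bounds $Z(s)$ from above. Integrating on $[s,S]$, with $k$ affine and $k(S)=0$, bounds it from below.
\end{proof}

\paragraph{A barrier.}
Given $L>0$ and a continuous nondecreasing function $\chi:[L,\infty)\to(0,\infty)$, we set
$$\Psi(\ell)=\int_\ell^\infty\frac{ds}{s\chi(s)}.$$

\begin{lemma}\label{barrier}
Assume that $\Psi(L)<\infty$, and let $\ell\ge L$. There exist $R\in(0,3\Psi(\ell))$, $c_0>0$ and an even function $y\in C^2(-R,R)$ such that $y\ge y(0)=4\ell^2$ and, for $0<\tau<R$,
$$\sqrt y\ge\frac{c_0}{R-\tau},\qquad0\le y'\le2y\chi(\sqrt y),\qquad\frac{y'}\tau\le y''\le2y\chi(\sqrt y)^2 .$$
\end{lemma}

\begin{proof}
Let $\chi_n(s)=\min(\chi(s),ns)$. Take a maximal forward solution of
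$$y''=2y\chi_n(\sqrt y)^2,\qquad y(0)=4\ell^2,\quad y'(0)=0,$$
and extend it evenly. Since $y''$ is nondecreasing for $\tau>0$, we have $y'/\tau\le y''$. Multiplying the equation by $y'$ gives $y'^2\le2y^2\chi_n(\sqrt y)^2$.

The function $\sqrt y$ goes from a value $w$ to $2w$ in a time at most $\sqrt3/\chi_n(w)$. It therefore blows up at a time
$$R\le\sum_{i\ge1}\frac{\sqrt3}{\chi_n(2^i\ell)}\le\frac{\sqrt3}{\log2}\Bigl(\Psi(\ell)+\frac1{n\ell}\Bigr),$$
and $R<3\Psi(\ell)$ for $n$ large. Lastly, $(\sqrt y)'\le ny$ gives the lower bound with $c_0=1/n$.
\end{proof}

\section{The Main Results}

For a gauge $G$ and $c\ge0$, we consider the conditions
\begin{itemize}
\item[$({\rm M}_c)$] $F(x,r',p,M)\le F(x,r,p,M)$ whenever $r'\le r$ and $G(x,r,p)=c$;
\item[$({\rm B}_c)$] $\B>0$ at every point of $\Sigma_c\cap\{F=0\}$.
\end{itemize}
The first one holds whenever $F$ is nondecreasing in $r$. The second one is the classical Bernstein condition.

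\begin{theorem}\label{main}
Let $G$ be a gauge and let $u\in C(\Omega;I)$ be a viscosity solution of \eqref{E}.

(i) {\bf (Local bound)} Assume that $\Omega$ is bounded, that $u$ is uniformly continuous and that, for some $c_0>0$,
\begin{equation}\label{complete}
G(x,r,p)\le0\quad\hbox{whenever }|p|\le c_0/d(x).
\end{equation}
If $({\rm M}_0)$ and $({\rm B}_0)$ hold, then $G[u]\le0$ in $\Omega$.

(ii) {\bf (Maximum principle for the gradient)} Assume $({\rm M}_c)$ and $({\rm B}_c)$ for every $c>0$. If $G[u]\le0$ outside a compact subset of $\Omega$, then $G[u]\le0$ in $\Omega$.
\end{theorem}

Condition \eqref{complete} is what a Lipschitz cut-off function provides, and uniform continuity is automatic when (i) is applied in a smaller domain. Part (i) uses only the level $c=0$, whereas the argument at a maximum point uses all the positive levels. In (ii), $\Omega$ need not be convex, and $u$ is only assumed continuous on the compact set.

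\begin{theorem}[Estimate independent of the oscillation]\label{struct}
Let $L$, $\chi$ and $\Psi$ be as in Section~\ref{prelim}, with $\Psi(L)<\infty$. Assume that $F$ is locally Lipschitz continuous, that $F_r\ge0$ a.e.\ in $\{|p|>L\}$ and that, for some $\eta>0$,
\begin{equation}\label{S}
F_x\cdot p+F_r|p|^2-F_M\cdot M^2\ \ge\ \eta+|p|^2\Bigl(\chi(|p|)\,|F_p|+\chi(|p|)^2\,|\Tr F_M|\Bigr)
\end{equation}
a.e.\ in a neighbourhood of
$${\mathcal Z}=\{F=0,\ \ |p|>L,\ \ |Mp|\le|p|^2\chi(|p|)\}.$$
Then every viscosity solution $u\in C(\Omega;I)$ of \eqref{E} is locally Lipschitz continuous and, for every $\ell\ge L$,
\begin{equation}\label{est}
|Du|\le2\ell\quad\hbox{a.e. in }\{x\in\Omega:\ d(x)\ge3\Psi(\ell)\}.
\end{equation}
In particular, if $\Omega=\R^N$, then $|Du|\le2L$, with no growth assumption on $u$.
\end{theorem}

Each of the hypotheses (i), (ii), (iii) of \cite[Theorem~2.1]{B2} implies those of Theorem~\ref{struct}. To see this, take there $K\ge\max(1,\|\Tr F_M\|_\infty)$ and $L>1/\eta$, and replace $\chi(s)$ by $\chi(\eta s)$. Since $F_r\ge0$ and $-F_M\cdot M^2\ge0$, each of the three inequalities gives \eqref{S} on $\{|F|<\eta,\ |p|>L\}$. So the bounds in cases (ii) and (iii) of \cite{B2} do not in fact depend on the oscillation of $u$.\footnote{The equation $-\Delta u+|Du|=0$, which has the solutions $\lambda e^{x_1}$ for $\lambda>0$, is no counterexample. Despite a remark in \cite{B2}, it does not satisfy hypothesis (ii) there, as one sees by taking $M=|p|\Id/N$.} The boundedness of $F_M$, the arbitrarily large constant $K$ and the restriction $\chi(s)=O(s^\beta)$, $\beta<1/2$, are not needed either.

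As an illustration, consider
\begin{equation}\label{HJ}
-\Tr(a(x)D^2u)+H(x,Du)=0,
\end{equation}
where $a=\varsigma\varsigma^T$, with $\varsigma$ bounded and Lipschitz continuous, and $H$ is locally Lipschitz continuous. Assume that, for large $|p|$ and uniformly in $x$,
$$|H|\ge h(|p|),\qquad|p||H_p|\le Ch(|p|),\qquad|p||H_x|=o(h(|p|)^2),$$
where $h>0$ is continuous, $h(s)/s$ is nondecreasing and $\int^\infty ds/h(s)<\infty$. Where $|F|<h/2$, the Cauchy--Schwarz inequality gives $\Tr(aM^2)\ge c\,h^2$ with $c>0$. It also gives
$$F_x\cdot p\ge-\tfrac12\Tr(aM^2)-C|p|^2-o(h^2),$$
and $|p|=o(h)$. Hence \eqref{S} holds with $\chi(s)=\e h(s)/s$, for $\e$ small and $L$ large.

For $h(s)=s^m$ with $m>1$, we find $|Du|\le C(1+d^{-1/(m-1)})$, a bound of the type proved in \cite{CLP,AT}. For $-\Delta u+|Du|\log^\alpha(2+|Du|)=0$, we find a bound independent of $u$ for all $\alpha>1$. This is the whole range: for $\alpha\le1$ the one-dimensional equation has entire solutions with arbitrary $u'(0)$. Hypothesis (i) of \cite{B2} forces $\chi=O(\log^{\alpha/2})$ here, and hence $\alpha>2$.

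\section{Proofs of Theorems~\ref{main} and~\ref{struct}}\label{proofs}

Both parts of Theorem~\ref{main} rest on the following statement.

\begin{proposition}\label{key}
Let $u\in C(\Omega;I)$ solve \eqref{E}, and assume $({\rm M}_0)$ and $({\rm B}_0)$. If $\theta(\omega)>0$, then every extremal path meets $\partial\omega$.
\end{proposition}

\begin{proof}
Suppose that $(\gamma,\rho)$ is extremal and that $\gamma$ stays in $\omega$. Since $\theta>0$, the curve $\gamma$ is not constant. We use extremality in the following form. If $\tilde\gamma$ is a Lipschitz curve in $\omega$ and $\dot{\tilde\rho}=\sigma(\tilde\gamma,\tilde\rho,\dot{\tilde\gamma})$ on $[0,S]$, then
\begin{equation}\label{extr}
\tilde\rho(0)=u(\tilde\gamma(0))+\theta\quad\Longrightarrow\quad\tilde\rho(S)\ge u(\tilde\gamma(S)).
\end{equation}
Otherwise $(\tilde\gamma,\tilde\rho)$ would be an extremal path contradicting Lemma~\ref{paths}.

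\medskip
\noindent\emph{Step 1: the path is a characteristic.}
Parametrize $\gamma$ by arc length. Apply \eqref{extr} to $\gamma+\e h$, with $h$ Lipschitz continuous and zero at both ends. Differentiating at $\e=0$ gives
$$\int_0^S\exp\Bigl(-\int_0^s\sigma_r\Bigr)\bigl(\sigma_x\cdot h+\sigma_v\cdot\dot h\bigr)ds=0 .$$
So $p=\sigma_v(\gamma,\rho,\dot\gamma)$ agrees a.e.\ with a Lipschitz function, and $\dot p=\sigma_x+\sigma_rp$. We use \eqref{sigma}, in which $\mu=1/|G_p|$, and change the parameter so that $\mu=1$. Denoting the new interval again by $[0,S]$, we obtain
\begin{equation}\label{char}
G(\gamma,\rho,p)=0,\qquad\dot\gamma=G_p\ne0,\qquad\dot\rho=p\cdot G_p,\qquad\dot p=-G_x-G_rp .
\end{equation}
In particular $(\gamma,\rho,p)$ is $C^2$. From now on, the derivatives of $G$ are evaluated along this curve.

\medskip
\noindent\emph{Step 2: the second variation.}
Choose a $C^1$ curve $M_0$ in $\SS$ with $M_0\dot\gamma=\dot p$; this is possible because $\dot\gamma\neq0$. Set
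$$Q_0=Q(\gamma,\rho,p,M_0),\qquad E(s)=\exp\int_0^sG_r,$$
$$\phi(s,z)=\rho(s)+p(s)\cdot z+\tfrac12M_0(s)z\cdot z .$$
Let $\Lambda h$ be the derivative of $G_p$ in the direction $(h,p\cdot h,M_0h)$. Differentiating the identities $\dot\gamma=G_p$ and $G_x+G_rp+M_0G_p=0$ gives
$$\ddot\gamma=\Lambda\dot\gamma,\qquad(\dot M_0+Q_0)\dot\gamma=0 .$$
Let $P(s)$ be an $(N-1)\times N$ matrix solving $\dot P=-P\Lambda$, with $\ker P(0)=\R\dot\gamma(0)$. Its rank and $P\dot\gamma$ are constant, so $\ker P(s)=\R\dot\gamma(s)$ for all $s$. We may therefore define continuous symmetric matrices $A>0$ and $\Gamma$, of size $n=N-1$, by
$$EA=PG_{pp}P^T,\qquad P^T\Gamma P=E(\dot M_0+Q_0).$$
Let $\I$ be given by \eqref{index}. (If $N=1$, these matrices are empty and $\I=0$.)

Take $h\in C^1([0,S];\R^N)$ and put $k=Ph$, so that $\dot k=P(\dot h-\Lambda h)$. Let $\tilde\gamma=\gamma+\e h$, let $\tilde\rho$ solve $\dot{\tilde\rho}=\sigma(\tilde\gamma,\tilde\rho,\dot{\tilde\gamma})$, and write $\tilde\rho=\phi(s,\e h)+e$. We claim that, if $e(0)=0$, then
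\begin{equation}\label{second}
e=O(\e^2)\qquad\hbox{and}\qquad E(S)e(S)\le\tfrac12\e^2\I(k)+o(\e^2).
\end{equation}
Write $\sigma_v(\tilde\gamma,\tilde\rho,\dot{\tilde\gamma})=p+\e M_0h+\pi$. Both $e$ and $\pi$ are $O(\e)$, uniformly in $s$. Since $\sigma=\sigma_v\cdot v$ and $M_0\dot\gamma=\dot p$, we have exactly
$$\dot e=\pi\cdot(\dot\gamma+\e\dot h)-\tfrac12\e^2\dot M_0h\cdot h,\qquad G(\tilde\gamma,\tilde\rho,p+\e M_0h+\pi)=0 .$$
To first order, the second identity reads $G_re+\dot\gamma\cdot\pi=O(\e^2)$. Hence $\dot e+G_re=O(\e^2)$, and both $e$ and $\dot\gamma\cdot\pi$ are $O(\e^2)$. In particular $\pi=P^T\pi'+O(\e^2)$ with $\pi'=O(\e)$. To second order, the same identity now reads
$$G_re+\dot\gamma\cdot\pi+\tfrac12\e^2Q_0h\cdot h+\e\pi\cdot\Lambda h+\tfrac12G_{pp}\pi\cdot\pi=o(\e^2).$$
It follows that
\begin{align*}
\dot e+G_re&=\e\pi'\cdot\dot k-\frac E2A\pi'\cdot\pi'-\frac{\e^2}{2E}\Gamma k\cdot k+o(\e^2)\\
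&\le\frac{\e^2}{2E}\bigl(A^{-1}\dot k\cdot\dot k-\Gamma k\cdot k\bigr)+o(\e^2).
\end{align*}
Multiplying by $E$ and integrating proves \eqref{second}.

If $k$ is $C^1$ and vanishes at both ends, take $h=P^T(PP^T)^{-1}k$. Then \eqref{extr} gives $e(S)\ge0$. By \eqref{second} and density, $\I\ge0$ on $H_0^1$, so Lemma~\ref{riccati} applies.

\medskip
\noindent\emph{Step 3: jets at the endpoints.}
Fix $\delta\in(0,1]$. For $\xi=(\xi_0,\xi_1)\in\R^N\times\R^N$, put $k_0=P(0)\xi_0$ and $k_1=P(S)\xi_1$, and let $\bar k$ be given by Lemma~\ref{riccati}. Set
$$h_\xi=P^T(PP^T)^{-1}\bar k+\lambda\dot\gamma,$$
where the affine function $\lambda(s)$ is chosen so that $h_\xi(0)=\xi_0$ and $h_\xi(S)=\xi_1$. Then $h_\xi$ is linear in $\xi$, and $Ph_\xi=\bar k$. Define ${\mathbf A}\in{\mathcal S}^{2N}$ by ${\mathbf A}\xi\cdot\xi=\I(\bar k)$.

For small $(\xi,b)$, solve the equation for $\tilde\rho$ along $\gamma+h_\xi$, with $\tilde\rho(0)=\phi(0,\xi_0)+b$, and set
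$$\Theta(\xi,b)=E(S)\bigl(\tilde\rho(S)-\phi(S,\xi_1)\bigr).$$
This function is $C^2$. We have $\Theta_b(0,0)=1$, because $\sigma_r=-G_r$ along the characteristic. By \eqref{second}, $\Theta$ and $D_\xi\Theta$ vanish at the origin, and $D^2_\xi\Theta(0,0)\le{\mathbf A}$. In terms of
$$v_1(\xi_1)=E(S)\bigl(u(\gamma(S)+\xi_1)-\phi(S,\xi_1)\bigr),\qquad v_0(\xi_0)=u(\gamma(0)+\xi_0)+\theta-\phi(0,\xi_0),$$
which are continuous and vanish at $0$, property \eqref{extr} becomes
$$v_1(\xi_1)\le\Theta(\xi,v_0(\xi_0)).$$

We now separate the variables. By Taylor's formula, for some vectors $\alpha_0,\alpha_1$,
$$\Theta(\xi,b)=\Theta(\xi,0)+b\bigl(1+\alpha_0\cdot\xi_0+\alpha_1\cdot\xi_1+o(|\xi|)\bigr)+O(b^2).$$
Multiply by $1-\alpha_1\cdot\xi_1$ and use $|b|\,o(|\xi|)\le b^2+o(|\xi|^2)$. For $K$ large, the functions
\begin{equation}\label{change}
w_1=(1-\alpha_1\cdot\xi_1)v_1,\qquad w_0=(1+\alpha_0\cdot\xi_0)v_0+Kv_0^2
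\end{equation}
then satisfy
\begin{equation}\label{sum}
w_1(\xi_1)-w_0(\xi_0)\le\tfrac12{\mathbf A}\xi\cdot\xi+o(|\xi|^2).
\end{equation}
In this situation, the theorem on sums \cite[Theorem~3.2]{CIL} provides, for each $\e>0$, matrices $X,Y$ such that $(0,X)\in\overline J^{2,+}w_1(0)$, $(0,Y)\in\overline J^{2,-}w_0(0)$ and
\begin{equation}\label{CI}
X\xi_1\cdot\xi_1-Y\xi_0\cdot\xi_0\le{\mathbf A}\xi\cdot\xi+\e|{\mathbf A}\xi|^2\quad\hbox{for all }\xi .
\end{equation}
Near the origin, the changes of unknown \eqref{change} are smooth and increasing, with smooth inverses. They act continuously on jets, and they fix every jet at $0$ with zero value and zero gradient. So the same inclusions hold for $v_1$ and $v_0$. The viscosity inequalities for $u$ then give
\begin{equation}\label{ends}
\begin{aligned}
&F\bigl(\gamma(S),\rho(S),p(S),M_0(S)+X/E(S)\bigr)\le0,\\
&F\bigl(\gamma(0),\rho(0),p(0),M_0(0)+Y\bigr)\ge0 .
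\end{aligned}
\end{equation}
In the second line, $({\rm M}_0)$ has been used to replace $u(\gamma(0))$ by $\rho(0)=u(\gamma(0))+\theta$.

\medskip
\noindent\emph{Step 4: interpolation of the jets.}
The form ${\mathbf A}\xi\cdot\xi$ depends only on $(k_0,k_1)$. We can thus choose $\e$ so that $\e|{\mathbf A}\xi|^2\le\e_\delta(|k_0|^2+|k_1|^2)$. By \eqref{CI}, the quantities
$$X'k_1\cdot k_1:=\sup_{P(S)\xi_1=k_1}X\xi_1\cdot\xi_1,\qquad Y'k_0\cdot k_0:=\inf_{P(0)\xi_0=k_0}Y\xi_0\cdot\xi_0$$
are finite. They are therefore quadratic forms, and they satisfy \eqref{XY}. Let $Z$ be given by Lemma~\ref{riccati}, and set
$$U=E^{-1}P^TZP,\qquad j_\delta=(\gamma,\rho,p,M_0+U).$$
Since $U\dot\gamma=0$, the curve $j_\delta$ lies in $\Sigma_0$. Moreover,
\begin{align*}
Q(j_\delta)&=Q_0+U\Lambda+\Lambda^TU+G_rU+UG_{pp}U,\\
\dot U&=E^{-1}P^T\dot ZP-U\Lambda-\Lambda^TU-G_rU .
\end{align*}
Hence $\dot M_0+\dot U+Q(j_\delta)=E^{-1}P^T(\dot Z+ZAZ+\Gamma)P$. Together with \eqref{char}, this gives
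\begin{equation}\label{flow}
\frac{dj_\delta}{ds}=V(j_\delta)+\bigl(0,0,0,\delta\beta E^{-1}P^TP\bigr).
\end{equation}

We have $U(0)\le Y$ and $U(S)\ge X/E(S)$. By \eqref{ends} and ellipticity, $g=F\circ j_\delta$ satisfies $g(0)\ge0\ge g(S)$. Consequently there is $s_\delta\in[0,S]$ such that
$$g(s_\delta)=0,\qquad\liminf_{s\to s_\delta}\frac{g(s)}{s-s_\delta}\le0 .$$
Indeed, otherwise $g$ would be positive just after $0$, and its first subsequent zero would be such a point. Since $j_\delta$ is $C^1$, we deduce that
$$\underline DF\Bigl(j_\delta(s_\delta);\frac{dj_\delta}{ds}(s_\delta)\Bigr)\le0 .$$
By $({\rm B}_0)$ and \eqref{flow}, this forces $s_\delta\in{\rm supp}\,\beta$. The last assertion of Lemma~\ref{riccati} then shows that $j_\delta(s_\delta)$ has a limit point $j_*\in\Sigma_0\cap\{F=0\}$ as $\delta\to0$. By \eqref{flow} and lower semicontinuity, $\B(j_*)\le0$. This contradicts $({\rm B}_0)$.
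\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $\omega_n=\{x\in\Omega:\ d(x)>1/n\}$ and $K={\rm osc}(u)/c_0$. By \eqref{complete} and \eqref{length}, a path with nonnegative defect satisfies $\int|\dot\gamma|/d(\gamma)\le K$. If it meets $\partial\omega_n$, then $d(\gamma)\le e^K/n$ along it, and so its length is at most $Ke^K/n$. Proposition~\ref{key}, \eqref{length} and the uniform continuity of $u$ now give $\theta(\omega_n)\to0$. This sequence is nonnegative and nondecreasing, so it vanishes identically. Lemma~\ref{paths} concludes the proof.

(ii) Choose $\omega\Subset\Omega$ containing the compact set of the statement. Let $c^*\in[0,\infty]$ be the infimum of those $c\ge0$ for which $G[u]\le c$ in $\Omega$, and suppose that $c^*>0$. Denote by $\sigma^c$ and $\theta_c$ the objects attached to the gauge $G-c$. For $0<c<c^*$, Lemma~\ref{paths} gives $\theta_c>0$. Take an extremal path with $|\dot\gamma|=1$, and put $e=\rho-u\circ\gamma$. Then
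$$0=e(S)\le e\le e(0)=\theta_c .$$
By mollification, $\frac d{ds}u(\gamma)\le\sigma^{c'}(\gamma,u(\gamma),\dot\gamma)$ a.e.\ as long as $\gamma$ is in an open set where $G[u]\le c'$.

We claim that $\theta_c\to0$ as $c\uparrow c^*$. If $c^*=\infty$, then $S\to0$ by \eqref{length}, and the claim follows from the uniform continuity of $u$ on $\overline\omega$. If $c^*<\infty$, then $S$ stays bounded and
$$\dot e\ge\sigma^c(\gamma,\rho,\dot\gamma)-\sigma^{c^*}(\gamma,u(\gamma),\dot\gamma)\ge-Ce-o(1),$$
so the claim follows from Gronwall's lemma.

Fix $a>0$ such that ${\mathcal N}=\{{\rm dist}(\cdot,\partial\omega)<a\}\Subset\Omega$ and $G[u]\le0$ in $\mathcal N$. There is $\kappa>0$ such that, for all $c$ close to $c^*$,
$$\dot e\ge\sigma^c(\gamma,\rho,\dot\gamma)-\sigma^0(\gamma,\rho,\dot\gamma)-C\theta_c\ge\kappa\quad\hbox{as long as }\gamma\in{\mathcal N}.$$
Since $e\ge0=e(S)$, the endpoint $\gamma(S)$ is not in $\mathcal N$. But $\gamma$ meets $\partial\omega$ by Proposition~\ref{key}, so it has an arc of length at least $a$ in $\mathcal N$. This gives $\theta_c\ge\kappa a$, contradicting the claim.
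\end{proof}

\begin{proof}[Proof of Theorem~\ref{struct}]
Let $d(x_0)\ge3\Psi(\ell)$. With $y$ and $R$ from Lemma~\ref{barrier}, define on $B(x_0,R)\Subset\Omega$
$$W(x)^2=y(|x-x_0|),\qquad G=\tfrac12(|p|^2-W^2).$$
This is a gauge, and it satisfies \eqref{complete} and $({\rm M}_0)$ in the ball. By the same lemma,
$$|D(W^2/2)|\le W^2\chi(W),\qquad D^2(W^2/2)\le W^2\chi(W)^2\,\Id .$$
On $\Sigma_0$ we have $|p|=W>L$ and $Mp=D(W^2/2)$, so $\Sigma_0\cap\{F=0\}\subset{\mathcal Z}$. At a point $j$ of this set,
$$V(j)=\bigl(p,\ |p|^2,\ D(W^2/2),\ D^2(W^2/2)-M^2\bigr).$$
Since $F_M\le0$ and $DF$ is locally bounded, \eqref{S} gives $DF(j')\cdot V(j)\ge\eta/2$ for a.e.\ $j'$ near $j$. Thus $({\rm B}_0)$ holds.

By Theorem~\ref{main}\,(i), $u$ is locally Lipschitz continuous in the ball and $|Du|\le W$ there. If $u$ is differentiable at $x_0$, it follows that $|Du(x_0)|\le W(x_0)=2\ell$. Every point of $\Omega$ is covered by some $\ell$, because $\Psi(\ell)\to0$.
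\end{proof}

\section{Optimality of the assumptions}

\paragraph{The Bernstein condition.}
The example $F\equiv0$ shows that $\B\ge0$ is not sufficient. For smooth nondegenerate equations, on the other hand, $\B\geq0$ is necessary for the maximum principle.

\begin{proposition}
Assume that $F$ and $G$ are smooth near a point $j_0=(x_0,r_0,p_0,M_0)$ of $\Sigma_c\cap\{F=0\}$, with $c>0$. If $F_M(j_0)<0$ and $\B(j_0)<0$, then on every small closed ball centred at $x_0$ there is a classical solution for which $G(x,u,Du)$ is strictly larger at $x_0$ than on the boundary.
\end{proposition}

\begin{proof}
Let $\kappa=\B(j_0)/\Tr F_M(j_0)>0$. Use linear coordinates in which $F_M(j_0)=-\Id$ and $G_p$ is parallel to the first axis. Let $q$ be a cubic polynomial with jet $j_0$. Choose its derivatives $q_{1ik}$ so that, in the original Euclidean norm,
$$G(x,q,Dq)=c-\tfrac\kappa2|x-x_0|^2+O(|x-x_0|^3).$$
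By \eqref{classical}, the derivative of $F(x,q,Dq,D^2q)$ along the first axis vanishes at $x_0$. The other first derivatives are cancelled by the choice of $q_{iii}$, $i\ge2$. Thus $F(x,q,Dq,D^2q)=O(|x-x_0|^2)$.

We look for $u=q+\e^2v((x-x_0)/\e)$, with $v\in C^{2,\alpha}(\overline{B(0,1)})$ vanishing on the boundary. In the rescaled equation, $v=0$ leaves an error $O(\e^2)$ in $C^{0,\alpha}$. The linearization at $(\e,v)=(0,0)$ is $F_M(j_0)\cdot D^2v$, which is an isomorphism by Schauder theory. The implicit function theorem gives a solution $v=O(\e^2)$. Hence $G(x,u,Du)=G(x,q,Dq)+O(\e^3)$ on $\overline{B(x_0,\e)}$, which proves the result.
\end{proof}

\paragraph{Monotonicity in $r$.}
The classical method does not use it, but it is needed here. Take $\Omega=I=(-1,1)$ and $F=xp-r/2$. Then $u=|x|^{1/2}$ is a viscosity solution which is not locally Lipschitz continuous. Yet for $G=p^2-1$ we have $\B=p^2$, and $G[u]\le0$ for $|x|>1/4$. Moreover, \eqref{S} holds on $\{|xp|<1,\ |p|>1\}\supset{\mathcal Z}$, with $L=1$, $\chi(s)=s/4$ and $\eta=1/4$.

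\paragraph{The condition $G_{pp}>0$.}
It cannot be replaced by $G_{pp}\ge0$. On $\Omega=(-1,1)^2$, with $I=(-2,2)$, let
$$F=r+|x_2|^{3/2}-\min\bigl(M_{22}+\tfrac34|x_2|^{-1/2},\,2\bigr)+4(|p_2|-4)^+,$$
$$G=p_1^2-1+\bigl((|p_2|-5)^+\bigr)^3,$$
the minimum being $2$ when $x_2=0$. The function $F$ is locally Lipschitz continuous and elliptic, with $F_r=1$. On $\Sigma_c\cap\{F=0\}$ we have $|p_2|<5$ and $Me_1=0$. Hence $Q=0$ and $\B=2p_1^2=2(1+c)>0$ there.

For any $\lambda\in C_c^\infty((-1,1);[0,1])$, the function
$$u=-|x_2|^{3/2}+\lambda(x_1)\sinh(1-|x_2|)$$
is a classical solution for $x_2\ne0$. On $\{x_2=0\}$ it has no test function from below, and test functions from above give $F=u-2<0$. So $u$ is a viscosity solution. It satisfies $G[u]\le0$ near $\partial\Omega$, but not in $\Omega$ if $\max|\lambda'|>1$.

\paragraph{The rate in \eqref{complete}.}
One cannot replace $1/d$ by $1/d^\alpha$ with $0<\alpha<1$. On $(-1,1)$, take $W=(1-x^2)^{-\alpha}$, $F=p-2W$ and $G=p^2-W^2$. Then $({\rm B}_0)$ is vacuous, but the uniformly continuous solution $u=2\int_0^xW$ violates $G[u]\le0$.

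\paragraph{The function $\Psi$.}
Estimate \eqref{est} is sharp up to the constants $2$ and $3$. Indeed, let $N=1$ and $F=-M+h(p)$, where $h$ is smooth and $|p|\chi(|p|)<h(p)<2|p|\chi(|p|)$ for $|p|\ge L$. Then $\mathcal Z$ is empty. A solution on $(-a,0)$ whose derivative tends to $+\infty$ at $0$ satisfies $\Psi(u'(x))\le2d(x)$ near $0$.

When the integral diverges, even qualitative regularity is lost.

\begin{proposition}
Let $N=2$, and let $\chi$ be any continuous, positive, nondecreasing function on $[L,\infty)$ with $\Psi(L)=\infty$. There is a Lipschitz function $F=r-H(p)$ which satisfies \eqref{S} a.e.\ in $\{|p|>L\}$, and for which \eqref{E} has a bounded continuous viscosity solution that is not locally Lipschitz continuous.
\end{proposition}

\begin{proof}
Extend $\chi$ by $\chi(L)$ on $(0,L)$, and set
$$\nu(s)=\frac1{12}\int_{3s}^{6s}\frac{dt}{t\chi(t)},\qquad H(p)=\nu(|p_2|)\,{\rm sgn}(p_1)\min\bigl(|p_1|,(2|p_2|-|p_1|)^+\bigr),$$
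with $H=0$ for $p_2=0$. The function $\nu$ is $C^1$, positive and nonincreasing. It satisfies $\int^\infty\nu(s)\,ds/s=\infty$, and both $\nu(s)$ and $s|\nu'(s)|$ are at most $1/(12\chi(3s))$. Since $|p|\le3|p_2|$ on the support of $H$, we get $\chi(|p|)|H_p|\le1/2$. This gives \eqref{S} with $\eta=L^2/2$.

The solution of $q'=q/\nu(q)$, $q(0)=1$, exists on $[0,\infty)$ and tends to infinity. The function $g=q'/q$ is $C^1$ and nondecreasing. For $|x_1|\le1$ and $c\ge1$, put
$$b(c)=\int_c^\infty\frac{e^{-t}\,dt}{q(t+1)},\qquad z(x_1,c)=-b(c)-\frac{b'(c)}{g(x_1+c)} .$$
Since $b''=|b'|(1+g(c+1))$, we have
$$z_c\le|b'|\Bigl(1-\frac{1+g(c+1)}{g(x_1+c)}\Bigr)<0,$$
and $z\to0$ as $c\to\infty$. For small $x_2>0$, the equation $z(x_1,c)=x_2$ therefore defines a $C^1$ function $c(x)$, which tends uniformly to infinity as $x_2\downarrow0$.

Let $u(x)=(x_2+b(c))\,q(x_1+c)$ with $c=c(x)$. The derivative of this expression with respect to $c$ vanishes at $c(x)$. Consequently
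$$u_{x_2}=q(x_1+c)\ge1,\qquad0<u_{x_1}=|b'(c)|\,q(x_1+c)\le e^{-c},$$
and $u=\nu(u_{x_2})u_{x_1}=H(Du)$. As $x_2\downarrow0$, we have $u\to0$ and $u/x_2\to\infty$ uniformly. Extend $u$ as an odd function of $x_2$. The extension is continuous, solves the equation for $x_2\ne0$, and has no test function at points where $x_2=0$. It is the required solution.
\end{proof}

\section{The parabolic case}

We now turn to
\begin{equation}\label{P}
u_t+F(x,t,u,Du,D^2u)=0\quad\hbox{in }\Omega\times(0,T),
\end{equation}
with $F$ continuous and nonincreasing in $M$. A gauge is now a $C^2$ function $G(x,t,r,p)$ which is a gauge for each $t$. The objects $\B$ and $\Sigma_0$, and condition $({\rm M}_0)$, are defined with $t$ frozen. The classical Bernstein condition becomes
\begin{equation}\label{BP}
\B+G_rF-G_t>0\quad\hbox{on }\Sigma_0,\hbox{ for every }t\in(0,T).
\end{equation}

\begin{theorem}\label{mainP}
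Let $u\in C(\Omega\times(0,T);I)$ be a viscosity solution of \eqref{P}.

(i) {\bf (Local bound)} Assume that $\Omega$ is bounded, that $u$ is uniformly continuous, and that $({\rm M}_0)$ and \eqref{BP} hold for all $t$. Assume also that $G\le0$ whenever $|p|\le\max(c_0/d(x),m(t))$, where $c_0>0$ and $m(t)\to\infty$ as $t\downarrow0$. Then $G[u(\cdot,t)]\le0$ in $\Omega$ for every $t$.

(ii) {\bf (Estimate independent of the oscillation)} Let $L$ and $\chi$ be as in Theorem~\ref{struct}. Assume that $F$ is locally Lipschitz continuous and that $F_r\ge0$ a.e.\ in $\{|p|>L\}$. Assume that \eqref{S}, with $|p|^2\chi(|p|)$ added to its right-hand side, holds a.e.\ in a neighbourhood of $\{|p|>L,\ |Mp|\le|p|^2\chi(|p|)\}$. Then $u$ is locally Lipschitz continuous in $x$ and, for every $\ell\ge L$,
$$|Du|\le3\ell\quad\hbox{a.e. in }\{\min(d(x),t)\ge3\Psi(\ell)\}.$$
\end{theorem}

As in the stationary case, the hypotheses of \cite[Theorem~4.1]{B2} imply those of (ii). The dependence on the oscillation can thus be removed from that result too.

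For example, consider $u_t-\Tr(a(x)D^2u)+|Du|^m=f(x)$, with $m>1$, $a$ as in \eqref{HJ}, and $f$ bounded and Lipschitz continuous. If $u$ is bounded from below, we set $v=\log(2+u-\inf u)$, as in \cite{B2}. It solves \eqref{P} with $I=(0,\infty)$ and
$$F=-\Tr(aM)-ap\cdot p+e^{(m-1)r}|p|^m-e^{-r}f .$$
For $|p|\ge1$, the left-hand side of \eqref{S} is at least $(m-1)e^{(m-1)r}|p|^{m+2}-C|p|^3$. So (ii) applies with $\chi(s)=\e s^\mu$, where $\mu=\min(1,m-1)$. This gives a bound which needs no control of $u$ from above in a neighbourhood of the point:
$$|Du|\le C\,(2+u-\inf u)\bigl(1+\min(d(x),t)^{-1/\mu}\bigr).$$

\begin{proof}[Proof of Theorem~\ref{mainP}]
(i) Let $\theta_n(t)$ be the maximal defect of $u(\cdot,t)$ in $\omega_n=\{d>1/n\}$. If the conclusion fails, Lemma~\ref{paths} provides $\nu>0$ and $n_0$ such that
$$\mu_n:=\sup_{0<t<T}\Bigl(\theta_n(t)-\frac\nu{T-t}\Bigr)\ge\mu_{n_0}>0\quad\hbox{for }n\ge n_0 .$$
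By uniform continuity, paths with defect at least $\mu_{n_0}/2$ have lengths bounded from below, independently of $n$ and $t$. By \eqref{length} and the blow-up of $m$, such paths do not exist for small $t$. As in the proof of Theorem~\ref{main}\,(i), they do not meet $\partial\omega_n$ if $n$ is large; fix such an $n$.

By the compactness argument of Lemma~\ref{paths}, the supremum is attained at some $t_0\in(0,T)$, by a path $(\gamma,\rho)$ contained in $\omega_n$. With $\vartheta(t)=\mu_n+\nu/(T-t)$, we have $\theta_n\le\vartheta$, with equality at $t_0$. Hence \eqref{extr} holds at every time $t$, with $\vartheta(t)$ in place of $\theta$.

Steps 1 and 2 of the proof of Proposition~\ref{key} apply without change at time $t_0$. In Step 3, we define $\Theta(\xi,\tau,b)$, $v_1(\xi_1,\tau)$ and $v_0(\xi_0,\tau)$ by evaluating $\sigma$, $u$ and $\vartheta$ at time $t_0+\tau$, while $\phi$ and $h_\xi$ are unchanged. Since $\sigma_t=-G_t$ along the characteristic,
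$$\Theta(\xi,\tau,b)=\Theta(\xi,0,b)+\kappa\tau+O\bigl(|\tau|(|\tau|+|\xi|+|b|)\bigr),\qquad\kappa=-\int_0^SEG_t\,ds .$$
We have $|\tau||b|\le\tau^2+b^2$ and $|\tau||\xi|\le|\tau|^{3/2}+|\xi|^3$. With a larger $K$ in \eqref{change}, inequality \eqref{sum} thus becomes
$$w_1(\xi_1,\tau)-w_0(\xi_0,\tau)\le\kappa\tau+K|\tau|^{3/2}+\tfrac12{\mathbf A}\xi\cdot\xi+o(|\xi|^2).$$

We apply the parabolic theorem on sums \cite[Theorem~8.3]{CIL}. It requires a test function which is $C^1$ in time and $C^2$ in space, and the right-hand side provides one. It also requires the time component of the superjets of $w_1$ and $-w_0$ to be bounded from above when the other components are bounded. This follows from \eqref{P}, because the changes of unknown are smooth and increasing. The theorem yields
$$(q_1,0,X)\in\overline{\mathcal P}^{2,+}w_1(0,0),\qquad(q_0,0,Y)\in\overline{\mathcal P}^{2,-}w_0(0,0),$$
with $q_1-q_0=\kappa$ and \eqref{CI}. As before, these are also jets of $v_1$ and $v_0$. Since $\vartheta'\ge0$, the inequalities \eqref{ends} hold with $q_1/E(S)$ added to the first left-hand side and $q_0$ added to the second.

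Let $q$ solve $\dot q=-G_t-G_rq$ with $q(0)=q_0$. Then $q(S)=q_1/E(S)$. Construct $j_\delta$ as in Step 4, and set $g=q+F\circ j_\delta$. Again $g(0)\ge0\ge g(S)$, and $\dot q=G_rF-G_t$ at each zero of $g$. We obtain a point $s_\delta$ at which
$$\underline DF\Bigl(j_\delta;\frac{dj_\delta}{ds}\Bigr)+G_rF-G_t\le0 .$$
By \eqref{BP} and \eqref{flow}, $s_\delta\in{\rm supp}\,\beta$. Letting $\delta\to0$ as in Step 4 contradicts \eqref{BP}.

(ii) Let $\min(d(x_0),t_0)\ge3\Psi(\ell)$, and take $y$ and $R$ from Lemma~\ref{barrier}. We apply (i) in $B(x_0,R)\times(t_0-R,t_0+\e)$, with $\e$ small, to
$$G=\tfrac12(|p|^2-W^2),\qquad W^2=y(|x-x_0|)+y(t-t_0).$$
Since $\chi$ is nondecreasing, the bounds on the space derivatives of $W^2$ used in the proof of Theorem~\ref{struct} remain valid. In addition, $G_r=0$ and $|G_t|\le W^2\chi(W)$. So \eqref{BP} holds, and $|Du|\le W$. Finally, $W(x_0,t_0)=2\sqrt2\,\ell<3\ell$.
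\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} B.~Andrews and C.~Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

\bibitem{AT} S.~N.~Armstrong and H.~V.~Tran, \emph{Viscosity solutions of general viscous Hamilton--Jacobi equations}, Math. Ann. 361 (2015), 647--687.

\bibitem{B1} G.~Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991), 241--262.

\bibitem{B2} G.~Barles, \emph{Local gradient estimates for second-order nonlinear elliptic and parabolic equations by the weak Bernstein's method}, arXiv:1705.08673.

\bibitem{BGI} I.~Birindelli, G.~Galise and H.~Ishii, \emph{Balance between degenerate elliptic operators and coercive Hamiltonians}, arXiv:2608.02198.

\bibitem{CFS} P.~Cannarsa, H.~Frankowska and T.~Scarinci, \emph{Second-order sensitivity relations and regularity of the value function for Mayer's problem in optimal control}, arXiv:1408.5354.

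\bibitem{CLP} I.~Capuzzo Dolcetta, F.~Leoni and A.~Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JL} T.~Jeffres and X.~Li, \emph{Gradient bounds for viscosity solutions to certain elliptic equations}, arXiv:2511.02073.

\bibitem{TW} A.~Thalmaier and F.-Y.~Wang, \emph{Gradient estimates for harmonic functions on regular domains in Riemannian manifolds}, J. Funct. Anal. 155 (1998), 109--124.

\end{thebibliography}

\end{document}
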